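\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tors}{Tors}
\numberwithin{equation}{section}

\begin{document}

\title[The Bogomolov Inequality for Schur Polynomials]{A Short Proof of the Bogomolov Inequality for Schur Polynomials of K\"ahler Classes}
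\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bogomolov inequality, Schur polynomials, semistable sheaves}
\subjclass[2020]{32J27, 14J60, 14C17}

\begin{abstract}
Pavel, Ross and Toma proved a Bogomolov inequality for sheaves that are semistable with respect to a Schur polynomial of K\"ahler classes. We give a simpler proof, which needs neither the Hodge-Riemann theorem for Schur forms nor openness of stability, and which also applies to nef classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact K\"ahler manifold of dimension $d\ge2$, and let $E$ be a torsion-free coherent sheaf of rank $r\ge1$ on $X$, with discriminant
$$\Delta(E)=2rc_2(E)-(r-1)c_1(E)^2.$$
Given $\eta\in H^{d-1,d-1}(X)$, one calls $E$ \emph{$\eta$-semistable} if the ratio $\int_Xc_1(F)\cdot\eta/\rk F$, for non-zero coherent subsheaves $F\subset E$, attains its maximum at $F=E$.

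\begin{definition}[Bogomolov pairs \cite{PRT}]
Classes $\eta\in H^{d-1,d-1}(X)$ and $\zeta\in H^{d-2,d-2}(X)$ form a \emph{Bogomolov pair} if $\int_X\Delta(E)\cdot\zeta\ge0$ for every $\eta$-semistable torsion-free sheaf $E$.
\end{definition}

Fix a partition $\lambda$ of $d-1$ and an integer $e\ge d-1$. Write $s_\lambda(x_1,\ldots,x_e)$ for the Schur polynomial and $s'_\lambda=\sum_i\partial s_\lambda/\partial x_i$ for its derived polynomial.

\begin{theorem}[= Theorem \ref{thm:main}]\label{thm:main:intro}
If $\alpha_1,\ldots,\alpha_e$ are K\"ahler classes on $X$, or more generally nef classes with $s_\lambda(\alpha_1,\ldots,\alpha_e)\ne0$, then
$$(s_\lambda(\alpha_1,\ldots,\alpha_e),s'_\lambda(\alpha_1,\ldots,\alpha_e))$$
is a Bogomolov pair.
\end{theorem}

For K\"ahler classes this is the theorem of Pavel, Ross and Toma \cite[Theorems 1.5 and 5.1]{PRT}, itself a variant of Chen's result for products of K\"ahler classes \cite{Chen}. Besides the Hitchin-Kobayashi correspondence and resolution of singularities, their proof relies on two substantial theorems.

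The first is the Hodge-Riemann theorem for Schur forms \cite{RT22}, used both pointwise and in cohomology. It is derived from the corresponding theorem for ample vector bundles \cite{RT19}, with a further argument to keep the intersection form non-degenerate at irrational classes. (For other approaches to such statements see \cite{RSW,LZ,LS}.) The second is that stability survives a perturbation of a degenerate polarization, which comes from Toma's theory of bounded sets of analytic sheaves \cite{Toma}. Our purpose is to show that neither is needed.

\begin{center}
*
\end{center}

Both theorems concern open conditions. We work instead with an inequality that holds for all torsion-free sheaves and passes to limits. Take one more nef class $\alpha_0$ and, with $s_\lambda$ and $s'_\lambda$ evaluated at $\alpha_1,\ldots,\alpha_e$, put
\begin{equation}\label{eq:eta}
\eta_{d-2}=s'_\lambda,\qquad
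\eta_{d-1}=s_\lambda+\alpha_0s'_\lambda,\qquad
\eta_d=2\alpha_0s_\lambda+\alpha_0^2s'_\lambda.
\end{equation}
Let $\ch^b$ denote the Chern character twisted by a class $b\in H^{1,1}(X)$, and set $\|E\|_\eta=\max(\mu_{\max}(E),-\mu_{\min}(E))$, where slopes are computed from $\ch_1^b$ and $\eta$ (see Section \ref{sec:slopes}).

\begin{theorem}[= Theorem \ref{thm:estimate}]\label{thm:estimate:intro}
For nef classes $\alpha_0,\ldots,\alpha_e$, any $b$, and any torsion-free sheaf $E$ of rank $r$,
$$2\int_X\eta_d\,\int_X\ch_2^b(E)\cdot\eta_{d-2}\le r\,\|E\|_{\eta_{d-1}}^2.$$
\end{theorem}

For a stable bundle this is L\"ubke's curvature computation \cite{Luebke}, in the setting of balanced metrics as in \cite{CW,PRT}. It requires only a non-strict pointwise inequality, which we read off from the Hodge index theorem on a surface. A bundle that is not stable is cut into two pieces, and the inequalities for the pieces are added. It therefore does not matter whether stability is lost when we resolve a sheaf and perturb the classes. Theorem \ref{thm:main:intro} follows by scaling $\alpha_0$ by a small $t>0$: for semistable $E$ and $b=c_1(E)/r$ the right-hand side is $O(t^2)$, whereas $\int_X\eta_d$ has order $t$.

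The idea of bounding the discriminant of an unstable sheaf by its extreme slopes, and of using this to reach nef polarizations, is Langer's \cite{Langer}. See \cite{ZZ} for a recent analytic inequality of this kind for vector bundles. The use of $\ch^b$ is familiar from \cite{BMT}, and we resolve sheaves as in \cite{BS,Chen,PRT}.

\section{Set-up and notation}\label{sec:setup}

\subsection{Classes and sheaves}
Cohomology has real coefficients, sheaves are coherent, and a nef class is a limit of K\"ahler classes. We take $s_\lambda=\det(c_{\lambda_i+j-i})$, where the $c_k$ are the elementary symmetric polynomials. The other usual convention transposes $\lambda$, which does not affect our statements. Since $e\ge|\lambda|\ge1$, the polynomials $s_\lambda$ and $s'_\lambda$ are non-zero and have non-negative coefficients. Note that for $m=0,1,2$,
\begin{equation}\label{eq:coefficient}
\eta_{d-2+m}\text{ is the coefficient of }\tau\text{ in }(\alpha_0+\tau)^m\,s_\lambda(\alpha_1+\tau,\ldots,\alpha_e+\tau).
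\end{equation}

For $b\in H^{1,1}(X)$ and a sheaf $F$ put
$$\ch_1^b(F)=c_1(F)-\rk(F)\,b,\qquad \ch_2^b(F)=\ch_2(F)-b\,c_1(F)+\tfrac12\rk(F)\,b^2.$$
These classes are additive in exact sequences. We use two standard facts, for $k=1,2$. If $T$ is supported in codimension at least $k$, then $\ch_j(T)=0$ for $j<k$ and $\ch_k(T)$ is the class of an effective, possibly zero, cycle \cite{AH}. Also, a class in $H^{2k}(X)$ is determined by its restriction to the complement of an analytic subset of codimension greater than $k$.

\subsection{Two classical theorems}
Apart from textbook material we quote only the following, both of which are also used in \cite{PRT}.

\begin{theorem}[Li-Yau \cite{LY}, see also \cite{LT}]\label{thm:LY}
Let $\Omega$ be a closed strictly positive $(d-1,d-1)$-form on $X$, and let $E$ be a holomorphic vector bundle that is stable with respect to $[\Omega]$. Then $E$ has a hermitian metric such that
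$$\Theta\wedge\Omega=\Psi\Id_E$$
for some real $(d,d)$-form $\Psi$, where $\Theta$ is $\frac{\sqrt{-1}}{2\pi}$ times the Chern curvature.
\end{theorem}

This is the Hitchin-Kobayashi correspondence for the Gauduchon metric whose $(d-1)$-st power is $\Omega$.

\begin{theorem}[Rossi, Hironaka; see \cite{Rossi,Wlo}]\label{thm:resolution}
Let $F$ be a torsion-free sheaf on $X$. There are a compact K\"ahler manifold $\hat X$ and a modification $p:\hat X\to X$, which is an isomorphism over the locally free locus of $F$, such that $p^*F/\Tors$ is locally free.
\end{theorem}

\section{A pointwise Hodge index inequality}\label{sec:pointwise}

The next lemma is an instance of a general principle from \cite[Lemma 2.6]{HHMWW} and \cite[Lemma 2.1]{GHMSW}. Over $\C$ it has a quick topological proof.

\begin{lemma}\label{lem:surface}
Let $A$ be a globally generated vector bundle of rank $e$ on a connected projective manifold $Y$ of dimension $|\lambda|+2$, with $s_\lambda(A)\neq0$. Then $s_\lambda(A)=k\,\iota_*[S]$ for an integer $k>0$ and a morphism $\iota:S\to Y$ from a connected smooth projective surface.
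\end{lemma}

\begin{proof}
Write $A=f^*Q$, where $Q$ is the universal quotient bundle on the Grassmannian $G$ of $e$-dimensional quotients of $\C^n$, with $n$ large. Giambelli's formula \cite[\S14.7]{Fulton} says that $s_\lambda(Q)$ is the class of a Schubert variety. Let $\nu:Z\to G$ be a projective resolution of this variety, and consider
$$I=\{(g,y,z)\in\GL_n\times Y\times Z\mid f(y)=g\nu(z)\}.$$
The group $\GL_n$ acts transitively on $G$ with connected stabilizers. So $I$ is a fibre bundle over $Y\times Z$ with connected fibres, and is a connected smooth variety.

The projection $q:I\to\GL_n$ is proper. By generic smoothness and Kleiman's transversality theorem \cite{Kleiman}, there is a dense Zariski open set $U\subset\GL_n$ over which $q$ is a submersion, and such that $f$ and $g\nu$ are transverse for $g\in U$. For such $g$ the fibre $q^{-1}(g)$ is a smooth projective surface whose class pushes forward to $f^*(g\nu)_*[Z]=s_\lambda(A)$ on $Y$.

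By Ehresmann's theorem $q^{-1}(U)\to U$ is a $C^\infty$ fibre bundle. Its total space is Zariski open in $I$, hence connected, so monodromy permutes the components of $q^{-1}(g)$ transitively. These components are therefore homologous in $I$, and push forward to the same class on $Y$. Let $k$ be their number and $S$ any one of them.
\end{proof}

\begin{proposition}\label{prop:pointwise}
Let $\omega_0,\ldots,\omega_e$ be strictly positive constant $(1,1)$-forms on $\C^d$, and define $\Omega_{d-2},\Omega_{d-1},\Omega_d$ by \eqref{eq:eta} with $\omega_i$ in place of $\alpha_i$. Then for every real constant $(1,1)$-form $\beta$ and every $a\in\R$,
$$\beta\wedge\Omega_{d-1}=a\,\Omega_d\quad\Longrightarrow\quad\beta^2\wedge\Omega_{d-2}\le a^2\,\Omega_d.$$
\end{proposition}

\begin{proof}
View all the forms on the torus $T=(\C/\Z[\sqrt{-1}])^d$. As $\Omega_d>0$, the claim amounts to
\begin{equation}\label{eq:index}
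\int_T\beta^2\wedge\Omega_{d-2}\,\int_T\Omega_d\le\Big(\int_T\beta\wedge\Omega_{d-1}\Big)^2.
\end{equation}
This is a closed condition on the $\omega_i$, and is unchanged when they are all multiplied by the same positive number. Hermitian matrices with entries in $\Q(\sqrt{-1})$ are dense and give rational classes on $T$. So we may assume that $[\omega_i]=c_1(L_i)$ with $L_i$ very ample.

On $Y=T\times\P^1$ let $\tau=c_1(\cO_{\P^1}(1))$, $\gamma=[\omega_0]+\tau$ and $A=\bigoplus_{i=1}^eL_i\boxtimes\cO_{\P^1}(1)$. By \eqref{eq:coefficient},
$$\int_Y[\beta]^{2-m}\,\gamma^m\,s_\lambda(A)=\int_T\beta^{2-m}\wedge\Omega_{d-2+m}\qquad(m=0,1,2).$$
For $m=2$ this number is positive. Hence Lemma \ref{lem:surface} applies, and $\iota^*\gamma$ has positive square on the resulting surface $S$. Inequality \eqref{eq:index} is now the Hodge index theorem on $S$ for the real $(1,1)$-classes $\iota^*[\beta]$ and $\iota^*\gamma$.
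\end{proof}

\begin{remark}
Proposition \ref{prop:pointwise} is a non-strict form of the theorem of Ross and Toma \cite{RT22}, from whom we borrow the passage to a torus. The factor $\P^1$ plays the same role as in \cite[Proposition 3.8]{PRT}.
\end{remark}

\section{Slopes}\label{sec:slopes}

Fix $b\in H^{1,1}(X)$. Call $\eta\in H^{d-1,d-1}(X)$ \emph{non-negative} if it pairs non-negatively with every effective divisor; sums of products of nef classes are examples. For such $\eta$ put
$$\deg F=\int_X\ch_1^b(F)\cdot\eta,\qquad\mu(F)=\frac{\deg F}{\rk F}\quad(\text{if }\rk F>0).$$
Torsion sheaves have non-negative degree. A torsion-free sheaf $E$ is \emph{stable} if $\mu(F)<\mu(E)$ whenever $F\subset E$ and $0<\rk F<\rk E$. This does not depend on $b$, which shifts all slopes by the same amount.

\begin{definition}
For a non-zero torsion-free sheaf $E$, let $\|E\|_\eta$ be the infimum of the numbers $N\ge0$ such that every subsheaf $F\subset E$ satisfies
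\begin{equation}\label{eq:norm}
\deg F\le N\rk F\quad\text{and}\quad\deg(E/F)\ge-N\rk(E/F).
\end{equation}
\end{definition}

Each inequality in \eqref{eq:norm} is automatic when the rank appearing in it is zero. The definition gives at once
\begin{equation}\label{eq:subadditive}
|\mu(E)|\le\|E\|_\eta\quad\text{and}\quad\|E\|_{\eta+\eta'}\le\|E\|_\eta+\|E\|_{\eta'}.
\end{equation}
We need two more properties, both elementary and proved by standard arguments.

\begin{lemma}\label{lem:bound}
Fix a norm $|\cdot|$ on $H^{d-1,d-1}(X)$. For each $E$ there is a constant $C$ such that $\|E\|_\eta\le C|\eta|$ for all non-negative $\eta$.
\end{lemma}

\begin{proof}
Choose a filtration of $E$ with non-zero torsion-free factors $G_i$ that is as long as possible. Then every non-zero subsheaf of $G_i$ has full rank, since otherwise its saturation would refine the filtration. A subsheaf $F\subset E$ induces subsheaves $F_i\subset G_i$, and for each $i$ either $F_i=0$ or $G_i/F_i$ is torsion. In both cases $F_i\subset G_i$ satisfies \eqref{eq:norm} with $N=\max_j|\mu(G_j)|$. Summing over $i$ gives $\|E\|_\eta\le\max_j|\mu(G_j)|$, and each $\mu(G_j)$ is a linear function of $\eta$.
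\end{proof}

\begin{lemma}\label{lem:split}
If $E$ is not stable and $\delta>0$, then there is a saturated subsheaf $F\subset E$ with $0<\rk F<\rk E$ such that $\|F\|_\eta$ and $\|E/F\|_\eta$ are at most $\|E\|_\eta+\delta$.
\end{lemma}

\begin{proof}
Let $M$ be the supremum of the slopes of non-zero subsheaves of $E$, so that $|M|\le\|E\|_\eta$. Subsheaves of full rank have slope at most $\mu(E)$, while some subsheaf of smaller positive rank has slope at least $\mu(E)$. Hence we can choose $F$ with $0<\rk F<\rk E$ and $\deg F\ge M\rk F-\delta$, and we may replace it by its saturation. For $F'\subset F\subset F''\subset E$ we get
$$\deg(F/F')\ge M\rk(F/F')-\delta,\qquad\deg(F''/F)\le M\rk(F''/F)+\delta.$$
This gives the required bounds for quotients of $F$ and subsheaves of $E/F$. The remaining bounds hold because subsheaves of $F$ are subsheaves of $E$, and quotients of $E/F$ are quotients of $E$.
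\end{proof}

\section{Bogomolov pairs from Schur polynomials}\label{sec:main}

\begin{theorem}\label{thm:estimate}
Let $\alpha_0,\ldots,\alpha_e$ be nef classes on $X$, define $\eta_{d-2},\eta_{d-1},\eta_d$ by \eqref{eq:eta}, and let $b\in H^{1,1}(X)$. Then every torsion-free sheaf $E$ of rank $r\ge1$ satisfies
\begin{equation}\label{eq:estimate}
2\int_X\eta_d\,\int_X\ch_2^b(E)\cdot\eta_{d-2}\le r\,\|E\|_{\eta_{d-1}}^2.
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $r$, for all $X$, $\alpha_i$ and $b$ at once.

\emph{Step 1: the $\alpha_i$ are K\"ahler and $E$ is an $\eta_{d-1}$-stable bundle.} Choose K\"ahler forms in the $\alpha_i$, and let $\Omega_{d-2},\Omega_{d-1},\Omega_d$ be the closed forms they define through \eqref{eq:eta}. The last two are strictly positive. Put $v=\int_X\eta_d$ and $a=\mu(E)/v$. Theorem \ref{thm:LY} gives a metric on $E$ with $\Theta\wedge\Omega_{d-1}=\Psi\Id_E$.

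We may represent $b$ by a closed real $(1,1)$-form $\beta$ such that
$$\Psi-\beta\wedge\Omega_{d-1}=a\,\Omega_d.$$
Indeed, for any representative both sides have integral $\mu(E)$. The operator $u\mapsto\sqrt{-1}\,\partial\bar\partial u\wedge\Omega_{d-1}$ on real functions is elliptic and formally self-adjoint, with the constants as kernel, so its image consists of all real $(d,d)$-forms of integral zero.

Thus $R=\Theta-\beta\Id_E$ satisfies $R\wedge\Omega_{d-1}=a\,\Omega_d\Id_E$, and $\tr(R^2)$ represents $2\ch_2^b(E)$. In a unitary frame $R_{kj}=\overline{R_{jk}}$, so
$$\tr(R^2)=\sum_jR_{jj}^2+\sum_{j\ne k}\big((\operatorname{Re}R_{jk})^2+(\operatorname{Im}R_{jk})^2\big).$$
Apply Proposition \ref{prop:pointwise} at each point, with the constant $a$ for the $r$ diagonal terms and with the constant $0$ for the others. This gives $\tr(R^2)\wedge\Omega_{d-2}\le ra^2\Omega_d$. Integrating, the left-hand side of \eqref{eq:estimate} is at most $ra^2v^2=r\mu(E)^2\le r\|E\|_{\eta_{d-1}}^2$.

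\emph{Step 2: the $\alpha_i$ are K\"ahler and $E$ is a bundle that is not stable.} Here $r\ge2$. Take $F$ as in Lemma \ref{lem:split}. By induction \eqref{eq:estimate} holds for the torsion-free sheaves $F$ and $E/F$. Its left-hand side is additive, so for $E$ it is at most $r(\|E\|_{\eta_{d-1}}+\delta)^2$. Let $\delta\to0$.

\emph{Step 3: the $\alpha_i$ are nef and $E$ is a bundle.} Let $h$ be a K\"ahler class. By Steps 1 and 2, inequality \eqref{eq:estimate} holds for the classes $\alpha_i+\varepsilon h$ with $\varepsilon>0$. This perturbation adds to $\eta_{d-1}$ a non-negative class of size $O(\varepsilon)$. By \eqref{eq:subadditive} and Lemma \ref{lem:bound} it increases $\|E\|_{\eta_{d-1}}$ by at most $O(\varepsilon)$. Let $\varepsilon\to0$.

\emph{Step 4: the general case.} Apply Theorem \ref{thm:resolution} to $E^{\vee\vee}$, obtaining $p:\hat X\to X$ and a bundle $\hat E=p^*(E^{\vee\vee})/\Tors$ of rank $r$. Step 3 applies to $\hat E$ with the classes $p^*\alpha_i$ and $p^*b$, and $\int_{\hat X}p^*\eta_d=\int_X\eta_d\ge0$. It remains to compare the other two terms of \eqref{eq:estimate}.

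The reflexive sheaf $E^{\vee\vee}$ is locally free outside a set of codimension at least three, and $E^{\vee\vee}/E$ is supported in codimension at least two. The facts recalled in Section \ref{sec:setup} give $p_*c_1(\hat E)=c_1(E)$ and $p_*\ch_2(\hat E)=\ch_2(E^{\vee\vee})=\ch_2(E)+[W]$, with $W$ an effective cycle. Since $\int_W\eta_{d-2}\ge0$,
$$\int_X\ch_2^b(E)\cdot\eta_{d-2}\le\int_{\hat X}\ch_2^{p^*b}(\hat E)\cdot p^*\eta_{d-2}.$$
Given $\hat F\subset\hat E$, let $F\subset E$ be the preimage of the coherent sheaf $p_*\hat F$ under the natural map $E\to p_*\hat E$. Outside a subset of $X$ of codimension at least two, $p$ identifies $\hat F$ with $F$, so $p_*c_1(\hat F)=c_1(F)$. Thus $\hat F$ and $F$ have the same rank and degree, and so do $\hat E/\hat F$ and $E/F$. It follows that $\|\hat E\|_{p^*\eta_{d-1}}\le\|E\|_{\eta_{d-1}}$, which proves \eqref{eq:estimate} for $E$.
\end{proof}

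\begin{theorem}\label{thm:main}
Let $\alpha_1,\ldots,\alpha_e$ be nef classes on $X$, and write $s=s_\lambda(\alpha_1,\ldots,\alpha_e)$ and $s'=s'_\lambda(\alpha_1,\ldots,\alpha_e)$. If $s\neq0$, as is the case when the $\alpha_i$ are K\"ahler, then $(s,s')$ is a Bogomolov pair.
\end{theorem}

\begin{proof}
K\"ahler classes span $H^{1,1}(X)$ and pair non-negatively with $s$, so there is a K\"ahler class $h$ with $\int_Xh\cdot s>0$. Let $E$ be $s$-semistable of rank $r$, and take $b=c_1(E)/r$. Then
$$\|E\|_s=0\quad\text{and}\quad2\ch_2^b(E)=-\Delta(E)/r.$$
For $\alpha_0=th$ with $t>0$ we have $\int_X\eta_d\ge2t\int_Xh\cdot s$. By \eqref{eq:subadditive} and Lemma \ref{lem:bound} we also have $\|E\|_{\eta_{d-1}}\le\|E\|_{ths'}\le Ct$, with $C$ independent of $t$. Theorem \ref{thm:estimate} now gives
$$-\int_X\Delta(E)\cdot s'\le\frac{r^2C^2\,t}{2\int_Xh\cdot s},$$
and we let $t\to0$.
\end{proof}

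\begin{remark}
The pointwise inequality in Step 1 cannot be traded for the Hodge-Riemann property in cohomology. Let $X$ be the Grassmannian of planes in $\C^4$. Its Schubert classes $\sigma_2,\sigma_{1,1}$ form an orthonormal basis of $H^4(X)$ and generate the nef cone in that degree. As $h^{1,1}(X)=1$, the ample classes $(\sigma_1^3,\sigma_2+4\sigma_{1,1})$ form a Hodge-Riemann pair in the sense of \cite[Definition 1.1]{PRT}. The universal quotient bundle $Q$ is stable, because $\det Q=\cO(1)$ generates the Picard group and $H^0(Q(-1))=H^0(Q^\vee)=0$. However $\Delta(Q)=3\sigma_2-\sigma_{1,1}$, so
$$\int_X\Delta(Q)\cdot(\sigma_2+4\sigma_{1,1})=-1.$$
Thus \cite[Conjecture 1.4]{PRT}, which predicts that Hodge-Riemann pairs are always Bogomolov pairs, requires an additional hypothesis.
\end{remark}

\end{document}
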